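\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,stmaryrd}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathscr A}\newcommand{\cC}{\mathscr C}\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}\newcommand{\cF}{\mathscr F}\newcommand{\cH}{\mathscr H}
\newcommand{\cO}{\mathscr O}\newcommand{\cW}{\mathscr W}
\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sB}{\mathsf B}\newcommand{\sD}{\mathsf D}\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}\newcommand{\sM}{\mathsf M}\newcommand{\sO}{\mathsf O}
\newcommand{\sT}{\mathsf T}\newcommand{\sU}{\mathsf U}\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\oB}{\overline{\mathsf B}}\newcommand{\tG}{\widetilde{\mathsf G}}
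\newcommand{\Io}{\mathring I}\newcommand{\LG}{G(\!(t)\!)}
\newcommand{\Wf}{W^{\mathrm f}}\newcommand{\ad}{\mathrm{ad}}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Wh}{\mathrm{Wh}}\newcommand{\En}{\mathrm E}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Shv}{Shv}\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\IndPerf}{IndPerf}
\DeclareMathOperator{\re}{Re}
\newcommand{\uHom}{\underline{\Hom}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[Non-monodromic Arkhipov--Bezrukavnikov]{The non-monodromic Arkhipov--Bezrukavnikov equivalence}
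\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dhillon and Taylor described, over the integers, the Iwahori--Whittaker sheaves that are locally constant along the maximal torus. We describe all Iwahori--Whittaker sheaves on the loop group of the compact form, with no condition along the compact torus. They are obtained from ind-perfect complexes on a toroidal partial compactification of the dual Grothendieck--Springer stack, by extending scalars along the coherent--constructible correspondence. The result holds for every reductive group with integral coefficients.

The proof realizes the tilting objects of both sides as graded vector bundles on a toric scheme. We also show that no description of this form survives if the condition along the noncompact part of the torus is dropped as well.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

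\section{Introduction}

\subsection{Overview}
Let $G$ be a complex reductive group with maximal torus $T$, and let $\sG\supset\sB\supset\sT$ be the dual groups over $\bZ$. Arkhipov and Bezrukavnikov \cite{AB} matched Iwahori--Whittaker sheaves on the affine flag variety with equivariant coherent sheaves on the Springer resolution of $\sG$. There are now versions with modular coefficients and for partial flag varieties; see \cite{BR,CD}. The strongest Betti version known to us is due to Dhillon and Taylor \cite{DT1}. They work on the natural $T$-torsor over the affine flag variety, allow arbitrary monodromy along its fibers, and prove
\begin{equation}\label{DT}
{}_\chi\cH\simeq\IndPerf(\sB/\sB).
\end{equation}
From this they deduce tame local Betti geometric Langlands \cite{DT2}.

In all of these works the sheaves are monodromic, that is, locally constant along $T$. When $G$ is a torus, it is known how to go further. Then \eqref{DT} amounts to the identification of local systems on the compact torus $T_c$ with $\QCoh(\sT)$. This is the open part of the coherent--constructible correspondence of Bondal and Fang--Liu--Treumann--Zaslow \cite{FLTZ,Ku,BH}, in which singular sheaves on $T_c$ detect the boundary of toric compactifications of $\sT$.

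This paper proves a common extension of \eqref{DT} and that correspondence.

\subsection{Statement of results}
Write $T=T_c\times A$ with $A\simeq(\bR_{>0})^{\dim T}$, and let $\Io$ be the pro-unipotent radical of the Iwahori subgroup. The quotient $\LG/A\Io$ is the group $LK$ of polynomial loops in the compact form $K$. In Section \ref{s:whit} we define the category $\Wh$ of Iwahori--Whittaker sheaves of $\bZ$-modules on $LK$. Its objects may be arbitrary along $T_c$, and need not be constructible. It is a module over the convolution category $\Shv(T_c)$ of all sheaves on $T_c$, and it has a basic object $\cW$.

On the dual side, choose a smooth projective fan $\Sigma$ for $\sT$ that refines the Weyl chambers and is invariant under the Weyl group. Let $\sX$ be its toric scheme over $\bZ$. The coherent--constructible correspondence is a symmetric monoidal embedding $\kappa:\QCoh(\sX)\to\Shv(T_c)$. In Section \ref{s:coh} we extend $\sB\to\sT$ to a smooth $\sB$-equivariant family $\oB\to\sX$. For example, if $\sG=\mathrm{PGL}_2$ then $\sX=\bP^1$, and $\oB$ consists of the triangular matrices with nonzero diagonal part, up to scalars.

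\begin{theorem}\label{main}
For every connected reductive $G$ there is a $\Shv(T_c)$-linear equivalence
\[
\Wh\;\simeq\;\IndPerf(\oB/\sB)\underset{\QCoh(\sX)}{\otimes}\Shv(T_c),\qquad \cW\mapsto\cO,
\]
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item It restricts to an equivalence $\Wh_\Sigma\simeq\IndPerf(\oB/\sB)$. Here $\Wh_\Sigma\subset\Wh$ is the full subcategory of Section \ref{ss:sigma}, obtained by imposing the singular support condition of \cite{FLTZ} on each stratum.
\item Convolution with the Wakimoto sheaf indexed by $\lambda$ corresponds to tensoring with $\cO(\lambda)$, up to an invertible object of $\Shv(T_c)$ on each component of $LK$.
\item It identifies the monodromic subcategory $\Wh^{\mathrm{mon}}$ with $\IndPerf(\sB/\sB)$. The resulting equivalence $\Wh^{\mathrm{mon}}\simeq{}_\chi\cH$ commutes with convolution by each universal standard sheaf.
\end{enumerate}
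\end{theorem}

Thus \eqref{DT} is the part of Theorem \ref{main} lying over $\sT\subset\sX$. One may ask for the same statement on $\LG/\Io$, with no condition along $A$ either. Proposition \ref{nogo} shows that this is false unless $G$ is a torus.

\begin{remark}
Both main theorems of \cite{DT1} are inputs to our proof. The compatibilities in (b) and (c) are isomorphisms of individual functors, and we make no claim about higher coherences between them. We do not extend the bi-Whittaker equivalence of \cite{DT1} over the boundary.
\end{remark}

\subsection{Structure of the argument}
The functor of \cite{AB,DT1} is built from the monodromy of nearby cycles, whose eigenvalues $e^\lambda$ have poles on $\sX$. We use instead Soergel's method \cite{So,BBM} of describing tilting objects through a fiber functor. Dodd \cite{D} and Mautner--Riche \cite{MR} applied this method to the Grothendieck--Springer resolution. The target of our fiber functors consists of generically graded modules, as in the work of Abe \cite{Abe}.

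\subsubsection*{The constructible side}
Gaitsgory's Kirillov model \cite{G}, used in the Betti setting in \cite{Sa}, requires a $\bC^\times$-equivariance that conflicts with varying monodromy \cite{DT1}. We use Tamarkin's exponential sheaf \cite{Tam} and the contractible group $\bR_{>0}$. The fiber functor is integration against an affine generic character in the sense of \cite{HNY}. It is an affine analogue of the Whittaker functional of \cite{LNY,Tay}.

\subsubsection*{The coherent side}
Standard and costandard objects are defined by mutating line bundles, following \cite{B}. The fiber functor is restriction to a section of $\oB/\sB^{\ad}\to\sX$ that extends a family of Steinberg's regular elements.

\subsubsection*{Crossing the boundary}
Near each torus orbit in $\sX$, the coherent category and the relevant graded bundles are pulled back from that orbit. An open subset of $\sT$ maps faithfully flatly onto the orbit. This transfers information from \eqref{DT} to every boundary point.

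\subsection{Organization of the paper}
Section \ref{s:not} fixes notation. Part \ref{p1} develops the axiomatic Soergel theory. Part \ref{p2} verifies the axioms for Whittaker sheaves. Part \ref{p3} treats the coherent side, proves Theorem \ref{main}, and ends with the counterexample.

\section{Notation}\label{s:not}

\subsection{Reductive groups and loop groups}
Fix a pinning of $G$ and the associated compact form $K$. Let $U^-$ be the unipotent radical of the opposite Borel. Let $\Lambda$ be the coweight lattice, so $T_c=\Lambda_\bR/\Lambda$ and $\cO(\sT)=R:=\bZ[\Lambda]$. As in \cite{DT1}, $\sB=\sT\sU$ is the negative Borel. Roots $\alpha,\beta\in\Lambda$ are roots of $\sG$, and $\mu\le\lambda$ means that $\lambda-\mu$ is a sum of positive roots.

Let $I$ be the Iwahori subgroup. We identify $\LG/A\Io=LK$ by the Iwasawa decomposition \cite[Ch.~8]{PS}. Let $W=\Wf\ltimes\Lambda$ be the extended affine Weyl group and $\Omega$ its subgroup of length zero elements. Lifts $\dot w$ are chosen in $LK$. Each simple reflection $s$, finite or affine, gives $\varphi_s:\mathrm{SL}_2\to\LG$ carrying $\mathrm{SU}(2)$ into $LK$. Its restriction to the diagonal torus is a root $\alpha_s$.

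Identify $\Lambda$ with the right $W$-set $\Wf\backslash W$. Let $w_\lambda$ be the shortest element of the coset $\lambda$, and fix a reduced expression
\begin{equation}\label{rex}
w_\lambda=\omega s_1\cdots s_n,\qquad\omega\in\Omega.
\end{equation}
Write $\mu\preceq\lambda$ if $w_\mu\le w_\lambda$ in the Bruhat order. The minimal elements are identified with $\Omega$. The letter $\Pi$ denotes a finite downward closed subset of $(\Lambda,\preceq)$. We use three standard facts.
\begin{itemize}
\item[-] Either $w_{\lambda s}=w_\lambda s$, or $\lambda s=\lambda$ and $w_\lambda s=s'w_\lambda$ for a finite simple reflection $s'$.
\item[-] If $\nu\prec\mu\prec\mu s$, then $\nu s\prec\mu s$.
\item[-] For dominant coweights, $\mu\preceq\lambda$ implies $\mu\le\lambda$.
\end{itemize}

\subsection{Toric schemes}
Fans $\Sigma$ as above exist by equivariant subdivision \cite{CHS}. For a cone $\sigma$, let $\sX_\sigma$ be the affine chart, $\sO_\sigma$ its closed orbit, and $q_\sigma:\sX_\sigma\to\sO_\sigma$ the retraction. The group $W$ acts on $\sX$ and $T_c$ through $\Wf$. We write $M^w$ for the transport of a sheaf $M$ by $w^{-1}$.

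Each $e^\alpha$ extends to a morphism $\sX\to\bP^1$. Its fiber over $1$ is a Cartier divisor $\sD_\alpha$, on which the reflection in $\alpha$ acts trivially. Put $\sD_s=\sD_{\alpha_s}$ and
\[
\sY_\sigma=\sX_\sigma-\bigcup_{\beta\not\perp\sigma}\sD_\beta .
\]
Since $\sO_\sigma\subset\sY_\sigma$, these opens cover $\sX$. The map $q_\sigma:\sY_\sigma\cap\sT\to\sO_\sigma$ is faithfully flat, because its source contains the generic point of every fiber of $\sX_\sigma\to\sO_\sigma$.

\subsection{The coherent--constructible correspondence}
Sheaves take values in the unbounded derived category of $\bZ$. Let $\cA=\Shv(T_c)$, with convolution product $*$ and unit $\delta$. We use \cite[Theorem C]{BH} with coefficients $\bZ$. It provides a continuous, fully faithful, symmetric monoidal functor
\[
\kappa:\QCoh(\sX)\to\cA
\]
whose image is given by the singular support condition of \cite{FLTZ}. Let $p:\Lambda_\bR\to T_c$ be the projection. By construction, $\kappa(\cO_{\sX_\sigma})$ is $p_!$ of the dualizing sheaf of the interior of $\sigma^\vee$, with monomials acting by translation. The construction is natural for automorphisms of $\Sigma$, so $\kappa(M^w)\simeq\kappa(M)^w$. Modules over the idempotent algebra $\kappa(\cO_\sT)$ are the locally constant sheaves.

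\begin{lemma}\label{wall}
We have $\kappa(\cO_{\sD_\alpha})\simeq\alpha_!\bZ_{S^1}[1]$, where $\alpha:S^1\to T_c$.
\end{lemma}
\begin{proof}
The open $\sX'=\{e^\alpha\ne0,\infty\}$ is covered by the charts with $\sigma\subset\alpha^\perp$. These cones form a smooth projective fan in $\alpha^\perp$, whose \v Cech complex on $\Lambda_\bR/\bR\alpha$ is the skyscraper at $0$. Taking the $!$-pullback to $\Lambda_\bR$ gives $\kappa(\cO_{\sX'})\simeq p_!\bZ_{\bR\alpha}[1]$. Now take the cone of $e^\alpha-1$.
\end{proof}

\subsection{Linear categories}
Let $Z$ be an integral separated noetherian scheme. A \emph{category over $Z$} is a presentable stable $\QCoh(Z)$-module category. It has internal Homs $\uHom(M,N)\in\QCoh(Z)$, which commute with base change when $M$ is compact. We write $\langle M_i\rangle$ for the thick subcategory generated by the $M_i\otimes E$ with $E\in\Perf(Z)$. Vector bundles are always placed in degree zero.

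\part{Soergel theory over a toric base}\label{p1}

This part isolates the structure shared by the two sides, and computes the tilting objects of any category that has it.

\section{Stratified categories}
This section records relative forms of standard facts on exceptional collections and tilting objects.

\subsection{Standard and costandard objects}
\begin{definition}
A category $\cC$ over $Z$ is \emph{stratified} by objects $\Delta_\lambda,\nabla_\lambda$, $\lambda\in\Lambda$, if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item The $\Delta_\lambda$ are compact and generate $\cC$ over $Z$.
\item There are line bundles $L_\lambda$ and maps $\Delta_\lambda\to\nabla_\lambda\otimes L_\lambda$ whose cones lie in $\langle\Delta_\mu:\mu\prec\lambda\rangle$ and vanish at the generic point.
\item $\uHom(\Delta_\lambda,\nabla_\mu)=0$ for $\lambda\neq\mu$, and $\uHom(\nabla_\lambda,\nabla_\lambda)=\cO$.
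\end{enumerate}
\end{definition}

By (S2), the two families indexed by $\Pi$ generate the same subcategory $\cC_\Pi$ of compact objects. By (S3), both are exceptional collections over $Z$. Moreover $\langle\Delta_\lambda\rangle$ and $\langle\nabla_\lambda\rangle$ are the left and right orthogonals of $\cC_{\prec\lambda}$ in $\cC_{\preceq\lambda}$. Internal Homs between compact objects are perfect. Each compact $M$ has two finite filtrations whose graded pieces are, up to line bundles,
\[
\Delta_\lambda\otimes\uHom(M,\nabla_\lambda)^\vee\qquad\text{and}\qquad\nabla_\lambda\otimes\uHom(\Delta_\lambda,M).
\]

\subsection{Tilting objects}
A compact object $Q$ is \emph{tilting} if all $\uHom(Q,\nabla_\lambda)$ and $\uHom(\Delta_\lambda,Q)$ are vector bundles. Internal Homs between tilting objects are then vector bundles. A \emph{complete family} consists of tilting objects $Q_\lambda\in\cC_{\preceq\lambda}$ with $\uHom(Q_\lambda,\nabla_\lambda)$ of rank one. Its members indexed by $\Pi$ generate $\cC_\Pi$.

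\begin{lemma}\label{tilt}
Let $\cC$ be stratified over an affine scheme $Z$.
\begin{enumerate}[label=(\alph*)]
\item Suppose there is a complete family. Let $M$ be compact, with all $\RHom(M,\nabla_\lambda)$ and $\RHom(\Delta_\lambda,M)$ in degrees $\le0$. Then $M$ is a summand of a finite sum of members of the family.
\item If $Z$ is local and a complete family exists after a faithfully flat base change to a noetherian local domain, then one exists over $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $M\in\cC_\Pi$ and $Q=\bigoplus_\Pi Q_\lambda$. Then $\cC_\Pi$ is the category of perfect complexes over the ordinary ring $\End(Q)$. The filtrations of $Q$ show that $\RHom(Q,M)$ and its dual $\RHom(M,Q)$ lie in degrees $\le0$. Such a perfect complex is a projective module.

For (b), start with $M=\Delta_\lambda$. Run through the $\mu\prec\lambda$ in decreasing order, for a total order refining $\preceq$. At step $\mu$, represent $\RHom(\Delta_\mu,M)$ by a finite free complex $C$, and replace $M$ by the cone of $\Delta_\mu\otimes C^{\ge1}\to M$. This changes $\RHom(\Delta_\mu,M)$ to $C^{\le0}$ and does not affect the indices already treated. It adds to $M$ only objects $\Delta_\mu[-i]$ with $i\ge0$. The final object therefore satisfies the degree conditions of (a). So it is tilting after base change, and hence tilting.
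\end{proof}

\subsection{Fiber functors}
A \emph{graded bundle} is a vector bundle with a $\Lambda$-grading on its generic fiber. Let $\uHom^{\mathrm{gr}}$ be the sheaf of maps that preserve the gradings. It is the kernel of a map to a vector space over the function field, so it commutes with flat base change between integral schemes.

A \emph{fiber functor} is a continuous linear functor $\bV:\cC\to\QCoh(Z)$ sending all $\Delta_\lambda$ and $\nabla_\lambda$ to line bundles. Generically, $\cC$ is a direct sum indexed by $\Lambda$. Hence $\bV$ sends tilting objects to graded bundles. We call $\bV$ \emph{strict} if
\[
\uHom(Q,Q')\xrightarrow{\ \sim\ }\uHom^{\mathrm{gr}}(\bV Q,\bV Q')
\]
for all tilting $Q,Q'$. By Lemma \ref{tilt}(a), applied locally, this can be tested on a complete family. When there is such a family, strictness is thus preserved by flat base change and descends along faithfully flat base change.

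\section{Antispherical categories}
We now add a weak form of the Hecke action and prove a version of Soergel's Struktursatz. In this section $Z$ is $\sX$ or $\sT$.

\subsection{Braid functors}
\begin{definition}
An \emph{antispherical structure} on a category over $Z$ consists of an object $\cW$ and autoequivalences $\Theta_w$, $w\in W$, with natural isomorphisms $\Theta_w(N\otimes E)\simeq\Theta_wN\otimes E^w$, such that:
\begin{enumerate}[label=(A\arabic*)]
\item $\Theta_{vw}\simeq\Theta_w\Theta_v$ when lengths add, and $\Theta_v\cW\simeq\cW$ for $v\in\Wf$;
\item for each simple $s$ there is a functorial triangle $\Theta_sN\to(\Theta_s^{-1}N)(\sD_s)\to N\otimes\cO_{\sD_s}$.
\end{enumerate}
\end{definition}

For dominant $\mu,\nu$, define the Wakimoto functor $\bW_{\mu-\nu}=\Theta_{-\nu}\Theta_{-\mu}^{-1}$. By (A1), these are well defined and additive in the index, up to isomorphism. Put
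\[
\Delta_\lambda=\Theta_{w_\lambda}\cW,\qquad\nabla_\lambda=\Theta^{-1}_{w_\lambda^{-1}}\cW,\qquad\cW_\lambda=\bW_\lambda\cW .
\]

\begin{lemma}\label{triang}
An antispherical structure has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda\preceq\lambda s$, then $\Theta_s\Delta_\lambda\simeq\Delta_{\lambda s}$ and $\Theta_s^{-1}\nabla_\lambda\simeq\nabla_{\lambda s}$. In all cases $\Theta_s^{\pm1}\Delta_\lambda\in\langle\Delta_\lambda,\Delta_{\lambda s}\rangle$.
\item Condition (S2) holds.
\item Modulo $\langle\Delta_\mu:\mu\prec\lambda\rangle$, the object $\cW_\lambda$ is isomorphic to a line bundle twist of $\Delta_\lambda$.
\item Each $\Theta_w$ is a composite of Wakimoto functors and of functors $\Theta_s^{\pm1}$ with $s$ finite.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (a) follows from (A1). So one of $\Theta_s^{\pm1}\Delta_\lambda$ is always $\Delta_{\lambda s}$, and (A2) controls the other.

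Let $\lambda=\mu s\succ\mu$. By (a), $\Theta_s^{\pm1}$ sends $\langle\Delta_\nu:\nu\prec\mu\rangle$ into $\langle\Delta_\nu:\nu\prec\lambda\rangle$. Up to line bundles we have maps $\Theta_s\Delta_\mu\to\Theta_s^{-1}\Delta_\mu\to\Theta_s^{-1}\nabla_\mu$, and (b) follows by induction. The same induction proves the conclusion of (c) for every object $\Theta_{s_n}^{\pm1}\cdots\Theta_{s_1}^{\pm1}\Delta_\omega$ built from \eqref{rex}.

By (A1), $\Theta_{xs}\simeq\Theta_s^{\pm1}\Theta_x$ for all $x\in W$. So $\Theta_{xy}\Theta_x^{-1}$ is a composite, with some signs, along any chosen word for $y$. Apply this to the translation $y=\lambda$, written as an element of $\Wf$ followed by \eqref{rex}. This shows that $\cW_\lambda$ has the form just considered, proving (c).

Similarly $\Theta_{sx}\simeq\Theta_x\Theta_s^{\pm1}$. Part (d) follows because each double coset $\Wf w\Wf$ contains an antidominant translation.
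\end{proof}

\subsection{Wall crossing}
Define $\Xi_sN$ as the fiber product of $N$ and $(\Theta_s^{-1}N)(\sD_s)$ over $N\otimes\cO_{\sD_s}$. It fits into triangles
\begin{equation}\label{xi}
\Theta_sN\to\Xi_sN\to N,\qquad N(-\sD_s)\to\Xi_sN\to(\Theta_s^{-1}N)(\sD_s).
\end{equation}
For a graded bundle $E$, grade $E^s$ by moving degree $\lambda$ to degree $\lambda s$. The bundles $E$ and $E^s$ have the same restriction to $\sD_s$. Let $\bB_sE\subset E\oplus E^s$ be their fiber product over it. Using \eqref{rex}, put
\[
Q_\lambda=\Xi_{s_n}\cdots\Xi_{s_1}\Delta_\omega,\qquad B_\lambda=\bB_{s_n}\cdots\bB_{s_1}\cO_\omega,
\]
where $\cO_\omega$ is the trivial line bundle in degree $\omega$.

\begin{proposition}\label{soergel}
Let $\cC$ be antispherical and stratified by its objects $\Delta_\lambda,\nabla_\lambda$. Let $\bV:\cC\to\QCoh(Z)$ be a continuous linear functor such that
\begin{enumerate}
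\item[(V)] every object obtained from $\cW$ by a composite of functors $\Theta_w^{\pm1}$ is sent to a line bundle.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item The functors $\Xi_s$ preserve tilting objects, and the $Q_\lambda$ form a complete family.
\item For $Q$ tilting and $x\in Z$, there is a graded isomorphism of stalks $(\bV\Xi_sQ)_x\simeq(\bB_s\bV Q)_x$ commuting with the projections to $(\bV Q)_x$. In particular $(\bV Q_\lambda)_x\simeq B_{\lambda,x}$.
\item The fiber functor $\bV$ is strict.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{triang}(a), one of the triangles \eqref{xi} presents $\Xi_s(\Delta_\lambda\otimes E)$, for a vector bundle $E$, as an extension of vector bundle multiples of $\Delta_\lambda$ and $\Delta_{\lambda s}$. The same holds for $\nabla$. This proves (a).

For (b) and (c), pass to the semilocal ring $S$ of the $\Wf$-orbit of $x$. All our functors preserve this localization. Line bundles are now trivial, and $\sD_s$ has an equation $h$. Choose $\Pi$ stable under $s$ and large enough for the objects at hand.

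Since $\cC_\Pi$ has a full exceptional collection, $\bV|_{\cC_\Pi}\simeq\RHom(P,-)$ for some $P\in\cC_\Pi$ \cite{BK}. This $P$ is an iterated extension of standard objects, so $\Ext^1(P,P)=0$. By (V) and Lemma \ref{unique} below, $\Theta_sP\simeq P$. The first triangle in \eqref{xi} therefore splits for $N=P$, giving
\begin{equation}\label{split}
\Xi_sP\simeq P\oplus P .
\end{equation}

We prove (b). A natural transformation $\bV\to\bV\Theta_s^{-1}$ commutes with all endomorphisms of $Q$. These include the scalars and nonzero multiples of the generic idempotents. It therefore gives a graded $S$-linear map $(\bV Q)^s\to\bV\Theta_s^{-1}Q$.

If $x\notin\sD_s$, then $\Xi_sQ$ is $Q\oplus\Theta_s^{-1}Q$ at $x$, and we use the natural isomorphism coming from $\Theta_sP\simeq P$.

Suppose $x\in\sD_s$. A splitting of $\Xi_sP\to P$ gives a map $P\to\Theta_s^{-1}P$ lifting the canonical map $P\to P\otimes S/h$. By Yoneda we get $\theta:(\bV Q)^s\to\bV\Theta_s^{-1}Q$, compatible with the maps to $\bV Q/h$. Its source and target are free of the same rank by (V), and it has a left inverse modulo $h$. So it is invertible at $x$, and it identifies the two fiber products.

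We prove (c). Let $\cF$ be the class of iterated extensions of objects $\nabla_\mu\otimes M$, with $M$ a finitely generated $S$-module. We claim that
\begin{enumerate}
\item[($\star$)] $\bV$ is injective on $\Hom(Q,N)$ for $Q=\Xi_{s_n}\cdots\Xi_{s_1}\Delta_\omega$ and $N\in\cF$.
\end{enumerate}
Both $\RHom(\Delta_\omega,-)$ and $\bV$ are concentrated in degree zero on $\cF$. So for $n=0$ we may assume $N=\nabla_\mu\otimes M$. The map is then bijective if $\mu=\omega$, and its source is zero otherwise.

For the inductive step, let $\Xi_s'$ be right adjoint to $\Xi_s$. Passing to adjoints in \eqref{xi} gives triangles $N\to\Xi'_sN\to\Theta_s^{-1}N$ and $\Theta_sN\to\Xi_s'N\to N$. Hence $\Xi_s'$ preserves $\cF$. Let $f:\Xi_sQ\to N$ satisfy $\bV f=0$, with adjoint $f':Q\to\Xi_s'N$. For any $p:P\to Q$, the map $f'p$ is adjoint to $f\circ\Xi_sp$, which vanishes by \eqref{split}. Thus $\bV f'=0$, so $f'=0$ by induction. This proves ($\star$).

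For $Q,Q'$ in the complete family, $\Hom(Q,Q')\to\Hom^{\mathrm{gr}}(\bV Q,\bV Q')$ is now injective, and it is generically bijective. Given a graded map $\phi$, write $a\phi=\bV f$ with $0\ne a\in S$. By ($\star$), the composite of $f$ with $Q'\to Q'\otimes S/a$ vanishes. So $f=af_1$ and $\phi=\bV f_1$.
\end{proof}

The proof relied on the following uniqueness statement.

\begin{lemma}\label{unique}
Over a semilocal ring $S$, there is up to isomorphism at most one $P\in\cC_\Pi$ with $\RHom(P,\Delta_\lambda)\simeq S\simeq\RHom(P,\nabla_\lambda)$ for all $\lambda\in\Pi$.
\end{lemma}
\begin{proof}
Let $\lambda\in\Pi$ be maximal. There is a triangle $\Delta_\lambda\to P\to P'$ in which $P'$ has the same property for $\Pi-\lambda$. By induction $P'$ is unique. Since $\Ext^1(P,\Delta_\lambda)=0$, the class of the triangle generates $\Ext^1(P',\Delta_\lambda)$. Two generators of a cyclic $S$-module differ by a unit of $S$.
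\end{proof}

\subsection{Behavior near the boundary}
\begin{lemma}\label{constant}
For $x\in\sO_\sigma$, the stalk $B_{\lambda,x}$ is the pullback along $q_\sigma$ of a graded bundle over the local ring $\cO_{\sO_\sigma,x}$.
\end{lemma}
\begin{proof}
Assume $E$ has this property at every point. We check it for $\bB_sE$. If $x\notin\sD_s$, the stalk is $E_x\oplus(E_{sx})^s$, and $s$ intertwines $q_\sigma$ with $q_{s\sigma}$. If $x\in\sD_s$, then $\alpha_s\perp\sigma$. So $s$ fixes $\sigma$ and $x$, and the equation $e^{\alpha_s}-1$ comes from $\sO_\sigma$. The fiber product defining $\bB_s$ then commutes with pullback along the flat $s$-equivariant map $q_\sigma$.
\end{proof}

\part{The constructible side}\label{p2}

In this part we show that $\Wh$ is obtained by extension of scalars from a category over $\sX$ to which Proposition \ref{soergel} applies.

\section{Iwahori--Whittaker sheaves}\label{s:whit}
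We define $\Wh$, describe it on each stratum, and check that convolution with Schubert cells is invertible.

\subsection{A real Kirillov model}
For a locally compact space $Y$, let $\En(Y)\subset\Shv(Y\times\bR)$ be Tamarkin's category \cite{Tam}. It consists of the $F$ for which $F*\bZ_{[0,\infty)}\to F$ is an isomorphism, where we take $!$-convolution along $\bR$. It is preserved by $*$-pullback and $!$-pushforward in $Y$.

A closed ray has no compactly supported cohomology. Hence an object of $\En(Y)$ has zero $!$-pushforward to $Y$, and it vanishes if it is constant along $\bR$. Convolution with $\bZ_{[0,\infty)}$ sends the constant sheaves on $\bR_{<0}$, $\{0\}$, $\bR_{>0}$ to $\bZ_{[0,\infty)}[-1]$, $\bZ_{[0,\infty)}$, $0$ respectively. So $M\mapsto M\boxtimes\bZ_{[0,\infty)}$ identifies $\Shv(Y)$ with the objects of $\En(Y)$ that are invariant under scaling $\bR$.

Let $G_1\subset G\llbracket t\rrbracket$ be the first congruence subgroup and $J=U^-\ltimes G_1$. Let $\chi:J\to\bR$ be the real part of the sum of the simple root coordinates of $U^-$. Choose $\gamma:\bR_{>0}\to A$ such that conjugation by $\gamma(a)$ multiplies $\chi$ by $a$. Then $J\rtimes\bR_{>0}$ acts on $LK\times\bR$ by
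\[
j\cdot(y,r)=(jy,r+\chi(j)),\qquad a\cdot(y,r)=(\gamma(a)y,ar).
\]
Put $LK^w=J\dot wT_c$. The union $LK_\Pi$ of the strata with $\Wf w\in\Pi$ is compact and finite dimensional.

\begin{definition}
Let $\Wh_\Pi\subset\En(LK_\Pi)$ consist of the objects that are locally constant along the orbits of $J\rtimes\bR_{>0}$. Let $\Wh$ be the colimit of the $\Wh_\Pi$ in presentable categories. Let $\cW$ be the extension by zero of the constant sheaf on $\{(u,r):u\in U^-,\ r\ge\chi(u)\}$.
\end{definition}

The group acts through contractible quotients, so the condition is equivalent to equivariance \cite[Proposition 2.7.8]{KS}.

\subsection{Cells}
We convolve sheaves using the group law of $LK$. Since $LK\times LK=\LG\times^{A\Io}LK$, right convolution with an $A\Io$-equivariant sheaf of bounded support preserves $\Wh$. In particular $\Wh$ is an $\cA$-module. The subcategory $\Wh^{\mathrm{mon}}$ of sheaves locally constant along right $T_c$-orbits consists of the $\kappa(\cO_\sT)$-modules.

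Let $C_{\dot w}$ be the extension by zero of $\bZ[\ell(w)]$ from the cell $\Io\dot w\subset LK$. Then $M*C_{\dot w}\simeq C_{\dot w}*M^w$ for $M\in\cA$, and $C_{\dot v}*C_{\dot w}\simeq C_{\dot v\dot w}$ when lengths add. The universal standard sheaf of \cite{DT1} corresponds to $C_{\dot w}*\kappa(\cO_\sT)$.

\begin{lemma}\label{strata}
Objects of $\Wh$ vanish on $LK^w$ unless $w$ is some $w_\lambda$. For $w=w_\lambda$, the functor $M\mapsto\cW*C_{\dot w}*M$ identifies $\cA$ with the objects of $\Wh$ extended by zero from $LK^w$.
\end{lemma}
\begin{proof}
If $w$ is not minimal in $\Wf w$, the stabilizer of $\dot w$ contains a simple root subgroup of $U^-$. Equivariant sheaves on $LK^w\times\bR$ are then constant along $\bR$.

If $w$ is minimal, the stabilizer lies in $G_1$ and $\Io\dot w=G_1\dot w$. So $LK^w=U^-\times\Io\dot w\times T_c$. The $J$-orbits are the fibers of $(u,y,\theta,r)\mapsto(\theta,r-\chi(u))$. On the quotient, $\bR_{>0}$ scales $\bR$ and fixes $T_c$, because $\dot w$ normalizes $A$. The equivariant objects are therefore the pullbacks of the $M\boxtimes\bZ_{[0,\infty)}$, as claimed.
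\end{proof}

\begin{lemma}\label{invert}
Every $C_{\dot w}$ is invertible. For simple $s$ there is a triangle $C_{\dot s}\to\overline C_{\dot s}\to\kappa(\cO_{\sD_s})$, where $\overline C_{\dot s}$ is inverse to $C_{\dot s^{-1}}$.
\end{lemma}
\begin{proof}
It suffices to prove the second claim. Pushforward along $\varphi_s$ is monoidal, so we work on $\mathrm{SU}(2)$. The first column $(a,c)$ identifies it with $(\bC^2-0)/\bR_{>0}$. For $\dot s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the cells through $\dot s$ and $\dot s^{-1}$ are $\{c\in\bR_{<0}\}$ and $\{c\in\bR_{>0}\}$. Let $\overline C_{\dot s}$ be $\bZ[1]$ on the closed disc $\{c\in\bR_{\le0}\}$. Its boundary is the diagonal circle, so Lemma \ref{wall} gives the triangle.

The integral kernel of $C_{\dot s^{-1}}*\overline C_{\dot s}$ at $(v,v'')$ is the compactly supported cohomology, shifted by $2$, of
\[
\{v'\in\bC^2:\ \det(v,v')=1,\ \det(v',v'')\in\bR_{\le0}\}.
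\]
This set is a closed ray if $v''\notin\bC v$, a complex line if $v''\in\bR_{>0}v$, and empty otherwise. So the product is $\delta$. The other order is symmetric.
\end{proof}

The \emph{Wakimoto sheaf} indexed by $\mu-\nu$, for dominant $\mu,\nu$, is $C_{t^{-\mu}}^{-1}*C_{t^{-\nu}}$.

\section{The affine Whittaker functional}
This section constructs the fiber functor on $\Wh$ and uses it to normalize the standard objects.

\subsection{Integration over the big cell}
Let $J^{\mathrm{out}}\subset G[t^{-1}]$ be the preimage of $U^-$. Let $\psi:J^{\mathrm{out}}\to\bR$ be the real part of the sum of the coordinates of all negative simple affine root subgroups, chosen so that $\psi|_{U^-}=\chi$. The cells $J^{\mathrm{out}}\dot\omega T_c\simeq J^{\mathrm{out}}\times T_c$ are open in $LK$, one in each component.

For $F\in\Wh$, let $\widetilde\bV F\in\En(T_c)$ be the $!$-pushforward of the restriction to these cells along
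\[
(n\dot\omega\theta,r)\mapsto(\theta,r-\psi(n)).
\]
Let $\bV F\in\cA$ be the restriction of $\widetilde\bV F[2\dim U^-]$ to $r=1$. The functor $\bV$ is continuous and $\cA$-linear. Directly from the definitions, $\bV(\cW*C_{\dot\omega})\simeq\delta$.

\begin{proposition}\label{functional}
For each $\dot w$ and each component of $LK$, there is an invertible $M\in\cA$ such that
\[
\bV(F*C_{\dot w})\simeq(\bV F)^w*M
\]
for $F$ on that component, naturally and compatibly with the $\cA$-actions. For simple $w=s$ we have $M=\alpha_{s!}\bZ_H$, where $H\subset S^1$ is a closed half circle.
\end{proposition}
\begin{proof}
For $w\in\Omega$, right translation permutes the open cells, and $M$ is a skyscraper. It remains to treat $w=s$, with $\dot s$ as in Lemma \ref{invert}.

Let $x_\pm$ be the root subgroups of $\varphi_s$. On the component $\omega$, write points of the open cell uniquely as $n\dot\omega x_-(z)\theta$, with $n$ in the standard normal complement to $\dot\omega x_-(\bC)\dot\omega^{-1}$ in $J^{\mathrm{out}}$. In these coordinates $\psi=\psi(n)+\re(cz)$ for some $c\ne0$. Over the point $n\dot\omega x_-(z')\theta'$, the sheaf $F*C_{\dot s}$ is the $!$-integral of $F[1]$ over the points
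\[
y=n\dot\omega\,x_-(z')\,x_+(u)\,\dot s^{-1}s(\theta'),\qquad u\in\bC .
\]

On the locus $u=0$, the point $y$ does not depend on $z'$. Integrating over $z'$ then pushes $F$ forward along $\bR$, which gives zero.

On the locus $u\ne0$, put $v=1/u$. Since $x_+(u)\dot s^{-1}=x_-(v)\alpha_s(u)x_+(-v)$, we have $y=n\dot\omega x_-(z)\theta$ with
\[
z'=z-v,\qquad\theta'=s(\theta)\,\alpha_s(\bar v/|v|).
\]
Hence $\widetilde\bV(F*C_{\dot s})$ is the convolution, on $T_c\times\bR$, of $(\widetilde\bV F)^s$ with the $!$-pushforward of $\bZ_{\bC^\times}[1]$ along $v\mapsto(\alpha_s(\bar v/|v|),\re(cv))$.

We may convolve this kernel with $\bZ_{[0,\infty)}$. It then becomes the pushforward of $\bZ[1]$ from $\{(v,r):r\ge\re(cv)\}$. Fix $r$ and the argument of $v$. The set of allowed $|v|$ is $(0,\infty)$ if $\re(cv)\le0\le r$, and is otherwise empty or half-open. So the kernel is $\alpha_{s!}\bZ_H\boxtimes\bZ_{[0,\infty)}$.

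Finally $\bZ_H$ is invertible, because $\bZ_{[a,b]}*\bZ_{(-b,-a)}[1]$ is the unit on $\bR$.
\end{proof}

\subsection{The antispherical structure}
On each component, put $\Theta_wF=F*C_{\dot w}*M^{-1}$, with $M$ as in Proposition \ref{functional}. Thus
\begin{equation}\label{normal}
\bV\Theta_wF\simeq(\bV F)^w .
\end{equation}
Taking $F=\cW*C_{\dot\omega}$ shows that \eqref{normal} determines the invertible correction factor. We regard $\Wh$ as a category over $\sX$ through $\kappa$.

\begin{lemma}
The object $\cW$ and the functors $\Theta_w$ form an antispherical structure on $\Wh$.
\end{lemma}
\begin{proof}
When lengths add, $\Theta_{vw}\simeq\Theta_w\Theta_v$ by uniqueness of the correction factor. For $v\in\Wf$, the sheaf $\Theta_v\cW$ is supported on $K$. By Lemma \ref{strata} it has the form $\cW*M'$, and applying $\bV$ gives $M'\simeq\delta$. This proves (A1).

Convolution with $\bZ_H$ fixes $\bZ_{S^1}$, so $\kappa(\cO_{\sD_s})*M^{-1}\simeq\kappa(\cO_{\sD_s})$. Lemma \ref{invert} therefore gives, on each component, a triangle
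\[
\Theta_sF\to\Theta_s^{-1}F*L\to F*\kappa(\cO_{\sD_s})
\]
with $L\in\cA$ invertible. Taking $F=\cW*C_{\dot\omega}$ and applying $\bV$ gives a triangle $\delta\to L\to\kappa(\cO_{\sD_s})$. So $L=\kappa(L')$ for an extension $L'$ of $\cO_{\sD_s}$ by $\cO$. The perfect complex $L'$ is invertible, since $\kappa$ is monoidal and conservative. Hence $L'\simeq\cO(\sD_s)$, which proves (A2).
\end{proof}

\subsection{The toric subcategory}\label{ss:sigma}
By Lemma \ref{strata}, the restriction of any $F\in\Wh_\Pi$ to $LK^{w_\lambda}$ agrees with that of $\Delta_\lambda*F_\lambda$ for a unique $F_\lambda\in\cA$. Let $\Wh_{\Sigma,\Pi}$ consist of those $F$ for which every $F_\lambda$ is in the image of $\kappa$. Let $\Wh_\Sigma$ be the colimit over $\Pi$.

By Lemma \ref{triang}(a), $\Wh_\Sigma$ is stable under all $\Theta_w^{\pm1}$. By \eqref{normal}, $\bV$ restricts to a functor $\Wh_\Sigma\to\QCoh(\sX)$ satisfying (V).

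\begin{proposition}\label{basechange}
The category $\Wh_\Sigma$ is stratified over $\sX$, and $\Wh_\Sigma\otimes_{\QCoh(\sX)}\cA\to\Wh$ is an equivalence.
\end{proposition}
\begin{proof}
We first show that for $M,M'\in\cA$ and $\lambda\ne\mu$,
\begin{equation}\label{orth}
\RHom(\Delta_\lambda*M,\nabla_\mu*M')=0 .
\end{equation}
Apply $\Theta_{w_\mu^{-1}}$. The target becomes supported on the closed set $K$, and the source has zero stalks outside $Jw_\lambda Iw_\mu^{-1}I$. That set misses $LK^1$, because $JIw_\mu I=Jw_\mu I$ is disjoint from $Jw_\lambda I$. By Lemma \ref{strata}, the source vanishes on all of $K$. This proves \eqref{orth}.

The functor $M\mapsto\nabla_\lambda*M$ is fully faithful, since this holds for $\lambda=0$. Together with \eqref{orth} this gives (S3), while (S2) is Lemma \ref{triang}(b).

The strata give a semiorthogonal decomposition of $\Wh_\Pi$ with pieces $\Delta_\lambda*\cA$. By (S2) and \eqref{orth}, there is another with pieces $\nabla_\lambda*\cA$. The same holds for $\Wh_{\Sigma,\Pi}$, with $\QCoh(\sX)$ in place of $\cA$. All pieces are submodules closed under colimits, so the projections onto them are continuous and linear. Up to a line bundle, $\uHom(\Delta_\lambda,-)$ is the projection onto the $\nabla_\lambda$ piece. So $\Delta_\lambda$ is compact in $\Wh_\Sigma$, giving (S1).

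Both decompositions persist after extending scalars to $\cA$. The functor $\Wh_{\Sigma,\Pi}\otimes_{\QCoh(\sX)}\cA\to\Wh_\Pi$ is an equivalence on each piece, so it suffices to compare maps from $\Delta_\lambda\otimes M$ to $\nabla_\mu\otimes M'$. These vanish on both sides if $\lambda\ne\mu$. If $\lambda=\mu$, then (S2) lets us replace $\Delta_\lambda$ by a twist of $\nabla_\lambda$, and we are within one piece. Now pass to the colimit over $\Pi$.
\end{proof}

\part{Proof of the equivalence}\label{p3}

We construct $\oB$ and its fiber functor, and then compare tilting objects. In Sections \ref{s:coh}--\ref{s:proof}, the letter $t$ denotes a point of $\sT$.

\section{Coherent side}\label{s:coh}
This section defines the compactified stack, reduces it locally to a Levi subgroup, and recalls what we need from \cite{DT1}.

\subsection{The compactified stack}
The coset $t\sU$ is homogeneous under $\sU\times\sU$, with stabilizer $\{(tbt^{-1},b)\}$. We extend this family of subgroups over $\sX$.

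For each root $\beta$ of $\sU$, the map $e^\beta:\sX\to\bP^1$ defines a line subbundle $\Gamma_\beta\subset\sU_\beta\times\sU_\beta\times\sX$ extending $\{(e^\beta(t)b,b)\}$. In any order, the product $\Gamma=\prod\Gamma_\beta$ is closed in $\sU\times\sU\times\sX$ and smooth over $\sX$. So it is the closure of its restriction to $\sT$. It follows that $\Gamma$ is independent of the order, and is a subgroup scheme normalized by $\sT$.

\begin{definition}
Let $\oB=(\sU\times\sU\times\sX)/\Gamma$. The group $\sB$ acts on it, with $\sU$ acting by diagonal left translation and $\sT$ by conjugation.
\end{definition}

Over $\sT$ this is $\sB$ with the adjoint action, via $(a,b,t)\mapsto atb^{-1}$. Dividing by the diagonal $\sU$ gives
\[
\oB/\sB=(\sU\times\sX)/(\Gamma\rtimes\sT),\qquad(a,b)\cdot u=bua^{-1},
\]
where $(u,t)$ represents $tu$.

Levi subgroups $\sL\subset\sG$ will contain $\sT$ but need not be standard. Define $\sU_\sL,\sB_\sL,\Gamma_\sL$ using only the roots of $\sL$.

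\begin{lemma}\label{levi}
Away from the walls $\sD_\beta$ of the roots outside $\sL$, the map $(\sU_\sL\times\sX)/\Gamma_\sL\to(\sU\times\sX)/\Gamma$ is an isomorphism.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma'\cdot\Gamma_\sL$, where $\Gamma'$ is the product of the remaining $\Gamma_\beta$. We must show that the action map $\Gamma'\times\sU_\sL\to\sU$ is an isomorphism. It is a $\sT$-equivariant map between total spaces of vector bundles whose weights are negative roots. By graded Nakayama, it suffices to check the differential along the zero section. This is the identity on $\sU_\sL$, and is $(a,b)\mapsto b-a$ on each $\Gamma_\beta$. The latter is invertible away from $\sD_\beta$.
\end{proof}

Let $\sL_\sigma$ be the Levi subgroup whose roots are orthogonal to $\sigma$. For these roots, $e^\beta$ is a function on $\sO_\sigma$. So $\Gamma_{\sL_\sigma}$ is pulled back from $\sO_\sigma$, and we may put
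\[
\cD=\IndPerf(\oB/\sB),\qquad\cD^\sigma=\IndPerf\big((\sU_{\sL_\sigma}\times\sO_\sigma)/(\Gamma_{\sL_\sigma}\rtimes\sT)\big).
\]

\subsection{Line bundles}
\begin{lemma}\label{exc}
The $\cO(\lambda)$ generate $\cD$ over $\sX$. Moreover $\uHom(\cO(\lambda),\cO(\mu))$ is perfect, vanishes unless $\mu\le\lambda$, and is $\cO$ for $\mu=\lambda$. The same holds for $\cD^\sigma$, and over open subsets of the base.
\end{lemma}
\begin{proof}
View a perfect complex $M$ as a $\Lambda$-graded $\cO(\sU)$-module on $\sX$ with an action of $\Gamma$. Let $\mathfrak m$ be the augmentation ideal of $\cO(\Gamma)$. Then $\uHom(\cO(\lambda),M)$ is the weight $\lambda$ part of the normalized Hochschild complex $M\otimes\mathfrak m^{\otimes\bullet}$. The augmentation ideals of $\cO(\sU)$ and $\cO(\Gamma)$ have weights $>0$, and their weight spaces are vector bundles. This gives the assertions about Homs.

Let $i$ be the section $u=1$. If $M\ne0$, choose $\lambda$ of minimal height with $M_\lambda\ne0$. Then $\uHom(\cO(\lambda),M)=M_\lambda=(i^*M)_\lambda$. Passing to the cone of $\cO(\lambda)\otimes M_\lambda\to M$ removes one of the finitely many weights of $i^*M$. Generation follows by induction.
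\end{proof}

Lemmas \ref{levi} and \ref{exc} give
\begin{equation}\label{local}
\cD|_{\sY_\sigma}\simeq\cD^\sigma\otimes_{\QCoh(\sO_\sigma)}\QCoh(\sY_\sigma).
\end{equation}
In $\cD$ and $\cD^\sigma$, define $\Delta_\lambda\to\cO(\lambda)\to\nabla_\lambda$ by projecting $\cO(\lambda)$ to the left and right orthogonals of $\langle\cO(\mu):\mu\prec\lambda\rangle$. These mutations exist by Lemma \ref{exc}, and they commute with base change.

\subsection{The monodromic equivalence}\label{ss:DT}
We use the following results of \cite{DT1}. Denote their universal standard and costandard sheaves by $\Delta^{\mathrm u}_w$ and $\nabla^{\mathrm u}_w$.
\begin{enumerate}[label=(\roman*)]
\item (\S3.1.) The $\Delta^{\mathrm u}_w$ multiply when lengths add, act $w$-semilinearly over $R$, and are inverse to the $\nabla^{\mathrm u}_{w^{-1}}$. There are triangles $\Delta^{\mathrm u}_s\to\nabla^{\mathrm u}_s\to\nabla^{\mathrm u}_1/(e^{\alpha_s}-1)$.
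\item (\S12.) The object ${}^\chi\nabla_1\in{}_\chi\cH$ is fixed by $\Delta^{\mathrm u}_v$ for $v\in\Wf$. We have $\RHom({}^\chi\nabla_1*F,{}^\chi\nabla_1*F')\simeq\RHom(\Xi*F,F')$, where $\Xi$ is filtered by the $\Delta^{\mathrm u}_v$, $v\in\Wf$, each occurring once.
\item (\S15.3.) The equivalence \eqref{DT} is $R$-linear and sends ${}^\chi\nabla_1$ to $\cO$. It is induced by a monoidal functor that takes $\cO(\lambda)$ to the universal Wakimoto sheaf.
\item (\S17.5.) Under \eqref{DT}, the Hecke action commutes with that of $\IndPerf(\sG/\sG)$.
\end{enumerate}

By (i) and (ii), the functors $\Theta'_w=-*\Delta_w^{\mathrm u}$ make $\cD|_\sT$ antispherical. By (iii), its Wakimoto functors are $-\otimes\cO(\lambda)$. By Lemma \ref{triang}(c), its standard objects indexed by $\Pi$ generate $\langle\cO(\lambda):\lambda\in\Pi\rangle$, which gives (S1). Condition (S3) follows from (ii), since $\Xi*\Delta^{\mathrm u}_{w_\lambda}$ is filtered by the $\Delta^{\mathrm u}_{vw_\lambda}$. So $\cD|_\sT$ is stratified. By Lemma \ref{triang}(c) again, its standard and costandard objects are the mutations defined above.

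\section{The regular section}
We construct a section of the compactified stack that is constant along the retractions $q_\sigma$, and use it to define the coherent fiber functor. The superscript $\ad$ denotes the image in the adjoint group of $\sG$.

\subsection{Conjugating into a Levi subgroup}
For a Levi subgroup $\sL$, let $u_\sL=\prod x_\beta(1)$, the product over the simple roots of $\sU_\sL$ in a fixed order. Put $g_\sL(t)=tu_\sL$ and $g=g_\sG$. Let $R_\sL\subset R$ be the subring generated by the $e^\beta$ for the roots $\beta$ of $\sL$.

\begin{lemma}\label{conj}
Let $\sM\subset\sL$ be Levi subgroups.
\begin{enumerate}[label=(\alph*)]
\item For $w$ in the Weyl group of $\sL$, the families $g_\sL(t)$ and $g_\sL(wt)$ are conjugate under $\sL^\ad(R_\sL)$.
\item Let $R'$ be obtained from $R_\sL$ by inverting $1-e^\beta$ for the roots of $\sL$ outside $\sM$. Then $g_\sL$ and $g_\sM$ are conjugate under $\sB_\sL^\ad(R')$.
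\end{enumerate}
\end{lemma}
\begin{proof}
Consider the elements $t\prod x_\beta(c_\beta)$, with units $c_\beta\in R_\sL$ and the simple roots in any order. They are all conjugate under $\sB^\ad_\sL(R_\sL)$. Indeed, $\sT^\ad$ rescales the $c_\beta$, and conjugation by $\sU_\beta$ moves a first factor to the end. On a forest, all orders are related by such rotations and by swaps of commuting neighbors \cite[V.6.1]{Bou}.

For (a), it suffices to treat the reflection $s$ in a simple root $\beta$, and we put $x_\beta(1)$ first. The other factors commute with $x_{-\beta}$. With $a=e^\beta(t)$, a computation in $\mathrm{SL}_2$ gives
\[
x_{-\beta}(1-a^{-1})\;t\,x_\beta(1)\;x_{-\beta}(a^{-1}-1)=s(t)\,x_\beta(a).
\]

For (b), choose $w$ such that $w\sM w^{-1}$ is standard in $\sL$ and $w\sU_\sM w^{-1}\subset\sU$. By the proof of Lemma \ref{levi}, $g_\sL(wt)$ is conjugate under $\sU_\sL(R')$ into this standard Levi subgroup. It is therefore conjugate to its own Levi projection. Now conjugate by $\dot w^{-1}$ and use (a) and the first paragraph. This shows that $g_\sL$ and $g_\sM$ are conjugate under $\sL^\ad(R')$.

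Generically, both are $\sU$-conjugate to $t$, whose centralizer is $\sT^\ad$. So the conjugating element lies in $\sB_\sL^\ad$.
\end{proof}

\subsection{Gluing}
Let $\epsilon_\sigma:\sY_\sigma\to\oB/\sB^\ad$ be the section given by the constant element $u_{\sL_\sigma}\in\sU$. Note that $\epsilon_0=g$.

\begin{proposition}
There is a section $\epsilon:\sX\to\oB/\sB^\ad$ with $\epsilon|_{\sY_\sigma}\simeq\epsilon_\sigma$ for all $\sigma$.
\end{proposition}
\begin{proof}
Lemma \ref{conj}(b) gives isomorphisms $\phi_\sigma:\epsilon_0\simeq\epsilon_\sigma$ over $\sY_\sigma\cap\sT$. Any isomorphism between our sections is a point of $\Gamma\rtimes\sT^\ad$. For a ray $\rho$, let $\mathrm{ord}_\rho\in X_*(\sT^\ad)$ be the order of its torus part along the divisor $\sO_\rho$. We claim that
\begin{enumerate}
\item[($\star$)] for each ray $\rho$ of $\sigma$, the cocharacter $\nu_\rho=\mathrm{ord}_\rho\phi_\sigma-\mathrm{ord}_\rho\phi_\rho$ is central in $\sL_\sigma^\ad$.
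\end{enumerate}
Lemma \ref{conj}(b) for $\sL_\sigma\subset\sL_\rho$ gives an isomorphism $\epsilon_\rho\simeq\epsilon_\sigma$ on all of $\sY_\sigma\cap\sX_\rho$, which has order zero. So $\nu_\rho$ is the order of an automorphism of $\epsilon_\sigma$ over $\sY_\sigma\cap\sT$. By Lemma \ref{levi}, this automorphism lies in $\sB^\ad_{\sL_\sigma}$. Let $\tau$ be its torus part, and $\beta$ a simple root of $\sU_{\sL_\sigma}$. Projecting to $\sT\ltimes\sU_\beta$ shows that $\beta(\tau)=1$ on $\sD_\beta$.

Choose monomials $z_\rho$ dual to the rays of the smooth cone $\sigma$. Then $\beta(\tau)$ is $z_\rho^{\langle\beta,\nu_\rho\rangle}$ times a unit on $\sY_\sigma\cap\sX_\rho$. We have $\sD_\beta\cap\sX_\rho=(\sD_\beta\cap\sO_\rho)\times\mathbf A^1$, with coordinate $z_\rho$ on $\mathbf A^1$. The generic points of $\sD_\beta\cap\sO_\rho$ lie on no other wall, so they belong to $\sY_\sigma$. Hence $\langle\beta,\nu_\rho\rangle=0$, proving ($\star$).

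By ($\star$), $\prod_\rho\nu_\rho(z_\rho)^{-1}$ is an automorphism of $\epsilon_\sigma$ over $\sY_\sigma\cap\sT$. Composing $\phi_\sigma$ with it, we may assume that all $\nu_\rho$ vanish. The transition maps $\phi_{\sigma'}\phi_\sigma^{-1}$ then have order zero along every boundary divisor of $\sY_\sigma\cap\sY_{\sigma'}$.

At the generic point of such a divisor, $\Gamma$ acts simply transitively on $\sU$, by Lemma \ref{levi} with $\sL=\sT$. So the transition maps extend there. They extend everywhere by Hartogs' lemma, since $\Gamma\rtimes\sT^\ad$ is affine over $\sX$. The cocycle condition holds by density.
\end{proof}

\subsection{The coherent fiber functor}
The category $\cD$ is the direct sum of its parts with fixed central character. For each central character, choose a weight $\lambda$ representing it, with $\lambda=0$ for the trivial one. On the corresponding part put
\[
\bV M=\epsilon^*(M\otimes\cO(-\lambda)).
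\]
Under \eqref{local}, this is pulled back from the analogous functor $\bV^\sigma$ on $\cD^\sigma$. Over $\sT$ it is $g^*$.

Let $\pi:\tG\to\sG$ be the Grothendieck--Springer map. Let $\sG^\reg$ be the open subset over which it is finite, with preimage $\tG^\reg$. With respect to the Borel opposite to $\sB$, each $g(t)$ lies in the Bruhat cell of a Coxeter element. Such elements are regular, and so lie in finitely many Borel subgroups \cite[1.1, 8.8]{St}; see also \cite{EG}. Thus $g$ lands in $\tG^\reg$.

\begin{proposition}\label{cohV}
Over $\sT$, the functor $\bV$ satisfies (V). The categories $\cD$ and $\cD^\sigma$ are stratified, with fiber functors $\bV$ and $\bV^\sigma$. Over every local ring of $\sX$, respectively $\sO_\sigma$, there is a complete family and the fiber functor is strict.
\end{proposition}
\begin{proof}
For finite $s$, items (ii) and (iv) of Section \ref{ss:DT} give $\Theta_s'\pi^*\simeq\pi^*$. By adjunction,
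\begin{equation}\label{push}
\pi_*\Theta_s'\simeq\pi_* .
\end{equation}
The map $\tG^\reg\to\sG^\reg$ is finite of degree $|\Wf|$ between regular schemes. Maximal Cohen--Macaulay sheaves on a regular scheme are locally free. So a perfect complex $M$ is a line bundle on $\tG^\reg$ exactly when $\pi_*M$ is a vector bundle of rank $|\Wf|$ on $\sG^\reg$. By \eqref{push}, this property is preserved by $(\Theta'_s)^{\pm1}$. It is also preserved by $-\otimes\cO(\lambda)$. Lemma \ref{triang}(d) now gives (V).

By Proposition \ref{soergel}, all the remaining assertions hold over $\sT$. Using \eqref{local} and Lemma \ref{tilt}(b), they descend to $\cD^\sigma$ along the faithfully flat map $\sY_\sigma\cap\sT\to\sO_\sigma$. They then pull back to the opens $\sY_\sigma$, which cover $\sX$.
\end{proof}

\section{The Whittaker equivalence}\label{s:proof}
We match the tilting objects of $\Wh_\Sigma$ and $\cD$, and deduce Theorem \ref{main}.

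\subsection{Tilting objects at the boundary}
\begin{proposition}\label{realize}
For every $x\in\sX$ and $\lambda\in\Lambda$, the graded module $B_{\lambda,x}$ is the image under $\bV$ of a tilting object of $\cD$ over $\cO_{\sX,x}$.
\end{proposition}
\begin{proof}
Let $x\in\sO_\sigma$ and $S=\cO_{\sO_\sigma,x}$. By Lemma \ref{constant}, $B_{\lambda,x}\simeq E\otimes_S\cO_{\sX,x}$ for a graded bundle $E$ over $S$. Let $y$ be the generic point of $q_\sigma^{-1}(x)$. Then $y\in\sT$, and $\cO_{\sX,y}$ is a localization of $\cO_{\sX,x}$ that is faithfully flat over $S$.

By Proposition \ref{soergel}(b) for $\cD|_\sT$, the module $E\otimes_S\cO_{\sX,y}\simeq B_{\lambda,y}$ is the image of a tilting object. By Proposition \ref{cohV} and Lemma \ref{tilt}(a), it is a summand of $E'\otimes_S\cO_{\sX,y}$, where $E'=\bV^\sigma Q$ for a tilting object $Q$ of $\cD^\sigma$ over $S$. Therefore the composition map
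\[
\Hom^{\mathrm{gr}}(E',E)\otimes_S\Hom^{\mathrm{gr}}(E,E')\to\Hom^{\mathrm{gr}}(E,E)
\]
is surjective after faithfully flat base change, and hence surjective. So $E$ is a summand of a finite sum of copies of $E'$. By strictness, the corresponding idempotent lifts, and $E$ is the image of a tilting object over $S$. Pull this object back using \eqref{local}.
\end{proof}

\subsection{Construction of the equivalence}
\begin{theorem}\label{sigma}
There is an equivalence $\Phi:\Wh_\Sigma\simeq\cD$ of categories over $\sX$ that intertwines the fiber functors. It preserves each $\Delta_\lambda$ and $\nabla_\lambda$ up to a line bundle, and sends $\cW$ to $\cO$.
\end{theorem}
\begin{proof}
By Propositions \ref{basechange} and \ref{soergel}, the category $\Wh_\Sigma$ has the complete family $Q_\lambda$, and its fiber functor is strict. The graded bundle $E_\lambda=\bV Q_\lambda$ has the same stalks as $B_\lambda$.

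For an open $Z\subset\sX$, consider pairs consisting of a tilting object $Q'\in\cD|_Z$ and a graded isomorphism $\bV Q'\simeq E_\lambda|_Z$. Such pairs exist near every point, by spreading out Proposition \ref{realize}. By Proposition \ref{cohV}, any two are uniquely isomorphic. There are no negative Exts between tilting objects, so the local pairs glue to a tilting object $Q'_\lambda\in\cD$ with $\bV Q'_\lambda\simeq E_\lambda$.

The rank of $\uHom(Q'_\lambda,\nabla_\mu)$ is the dimension of the degree $\mu$ part of $E_\lambda$. So the $Q'_\lambda$ form a complete family. By strictness on both sides,
\[
\cE:=\bigoplus_{\lambda,\mu}\uHom(Q_\lambda,Q_\mu)\simeq\bigoplus_{\lambda,\mu}\uHom^{\mathrm{gr}}(E_\lambda,E_\mu)\simeq\bigoplus_{\lambda,\mu}\uHom(Q'_\lambda,Q'_\mu).
\]
These are isomorphisms of locally unital algebras that are flat and in degree zero, so no higher coherences arise. Both families are compact generators over $\sX$. Both categories are therefore identified with right $\cE$-modules in $\QCoh(\sX)$, and both fiber functors with $-\otimes_\cE\bigoplus E_\lambda$.

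The resulting equivalence $\Phi$ preserves the subcategories attached to each $\Pi$. Hence it preserves $\langle\Delta_\lambda\rangle$ and $\langle\nabla_\lambda\rangle$. Applying $\bV$ determines the twists and gives the last sentence.
\end{proof}

\subsection{Compatibility with convolution}
Strictness also gives a rigidity principle, valid over $\sX$ or $\sT$.
\begin{enumerate}
\item[(R)] Let $\Psi$ be a linear autoequivalence that preserves tilting objects and each generic summand. If $\bV\Psi\simeq\bV$ on tilting objects, then $\Psi\simeq\mathrm{id}$.
\end{enumerate}
Indeed, the isomorphisms $\bV\Psi Q_\lambda\simeq\bV Q_\lambda$ lift to isomorphisms $\Psi Q_\lambda\simeq Q_\lambda$ compatible with $\cE$.

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{sigma} and Proposition \ref{basechange} give the equivalence and part (a).

We prove (b). For very dominant $\nu$, the functor $\bW_\nu$ sends $\cW_\lambda,\cW_\mu$ to $\nabla_{\lambda+\nu},\nabla_{\mu+\nu}$. So the $\cW_\lambda$ are exceptional, and $\uHom(\cW_\lambda,\cW_\mu)=0$ unless $\mu\le\lambda$. By Lemmas \ref{triang}(c) and \ref{exc}, Lemma \ref{recover} below applies to both families $\cW_\lambda$ and $\cO(\lambda)$. Hence $\Phi\langle\cW_\lambda\rangle=\langle\cO(\lambda)\rangle$.

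On each summand of $\cD$ with fixed central character, twist $-\otimes\cO(\lambda)$ by a line bundle on $\sX$ so that it commutes with $\bV$. Call the result $\bW'_\lambda$. Then $\Psi=\bW_\lambda^{-1}\Phi^{-1}\bW'_\lambda\Phi$ satisfies $\bV\Psi\simeq\bV$ by \eqref{normal}, and it preserves each $\langle\cW_\mu\rangle$. It therefore fixes every $\Delta_\mu$ and $\nabla_\mu$. By (R) it is the identity, which proves (b).

We prove (c). The first assertion is the restriction to $\sT$. The correction factors in Proposition \ref{functional} are convolutions of skyscrapers and closed arcs, so they act trivially on monodromic sheaves. Thus $\Theta_w$ acts on $\Wh^{\mathrm{mon}}$ as convolution with the universal standard sheaf. By (b) and Lemma \ref{triang}(d), it remains to show for finite $s$ that
\[
\Psi=\Phi^{-1}(\Theta'_s)^{-1}\Phi\,\Theta_s
\]
is the identity over $\sT$. It preserves the generic summands, and we check the other hypotheses of (R).

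Let $Q$ be tilting. By Proposition \ref{soergel}(b) and strictness, $\Phi\Xi_sQ$ and $\Xi_s\Phi Q$ are locally isomorphic over $\Phi Q$. Taking fibers in \eqref{xi} shows that $\Psi Q$ is locally isomorphic to $Q$, and so is tilting.

By \eqref{normal}, it now suffices to find a natural isomorphism $\bV\Theta'_sM\simeq(\bV M)^s$ for tilting $M\in\cD|_\sT$. The group $\Wf$ acts on $\tG^\reg$, which is the normalization of $\sG^\reg$ in a Galois extension. Over $\sG^\reg$, \eqref{push} gives an isomorphism $\pi_*\Theta'_sM\simeq\pi_*s^*M$ of vector bundles. It is $R$-linear by naturality in $M$. Since $\cO(\sG)$ and $R$ generate the function field of $\tG$, it comes from an equivariant isomorphism $\Theta'_sM\simeq s^*M$ on $\tG^\reg$.

Generically, a point of $\tG$ is determined by its images in $\sG$ and $\sT$. So Lemma \ref{conj}(a) shows that the maps $s\circ g$ and $g\circ s$ from $\sT$ to $\tG^\reg$ are conjugate under $\sG^\ad(R)$. For each central character, the two pullback functors therefore differ by a line bundle on $\sT$, and all such line bundles are trivial. This gives the required isomorphism.
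\end{proof}

In part (b) we recovered the Wakimoto objects from the stratification as follows.

\begin{lemma}\label{recover}
Let $\cC$ be stratified. Let $N_\lambda$ be objects with $\uHom(N_\lambda,N_\lambda)=\cO$, such that $\uHom(N_\lambda,N_\mu)=0$ unless $\mu\le\lambda$, and $\langle N_\lambda:\lambda\in\Pi\rangle=\cC_\Pi$ for all $\Pi$. Then
\[
\langle N_\lambda\rangle=\langle\Delta_\mu:\mu\le\lambda\rangle\cap\langle\nabla_\mu:\mu\ge\lambda\rangle .
\]
\end{lemma}
\begin{proof}
Project $N_\lambda$ to the left orthogonal of $\langle N_\mu:\mu\prec\lambda,\ \mu\le\lambda\rangle$. The result also has no maps to the $N_\mu$ with $\mu\not\le\lambda$. So it is left orthogonal to $\cC_{\prec\lambda}$, and generates $\langle\Delta_\lambda\rangle$. Induction on $\preceq$ now gives $\langle\Delta_\mu:\mu\le\lambda\rangle=\langle N_\mu:\mu\le\lambda\rangle$. Dually, $\langle\nabla_\mu:\mu\ge\lambda\rangle=\langle N_\mu:\mu\ge\lambda\rangle$. Now intersect.
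\end{proof}

\section{The noncompact torus}
Finally we show that the quotient by $A$ cannot be omitted.

\subsection{Failure of continuity}
Let $\Wh^{\mathrm{big}}$ be the category of $J$-equivariant objects of $\En(\LG/\Io)$, formed as a colimit over bounded pieces as before. It is a module over $\En(T)$. The sheaves $\cW$ and $C_{\dot w}$ are defined by the same formulas.

\begin{proposition}\label{nogo}
Suppose that $G$ is not a torus. Let $\cC$ be a category over a noetherian scheme $Z$, and $\QCoh(Z)\to\En(T)$ a continuous symmetric monoidal functor. Then no $\En(T)$-linear equivalence $\cC\otimes_{\QCoh(Z)}\En(T)\simeq\Wh^{\mathrm{big}}$ sends a compact object of $\cC$ to $\cW$.
\end{proposition}
\begin{proof}
For compact $N\in\cC$, the functor $\uHom(N,-)$ is continuous and linear, and this survives extension of scalars. It therefore suffices to show that the right adjoint $\mathbf R_\cW$ of $M\mapsto\cW*M$ is not continuous.

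Let $s$ be an affine simple reflection, with parahoric subgroup $P_s$. Since $P_s\cap G\llbracket t\rrbracket=I$, the map $U^-\times P_s/\Io\to\LG/\Io$ is a locally closed embedding. So $\cW*-$ is fully faithful on $\Io$-equivariant sheaves on $P_s/\Io$. This space is the union of the closed stratum $T$ and the open stratum $\Io\dot s\times T$.

The orbit $\Io\dot s$ is closed, being an orbit of a unipotent group on a quasi-affine variety. So for a relatively compact open $O\subset T$, the support of $C_{\dot s}*\bZ_O$ is disjoint from the closed stratum. Hence $\mathbf R_\cW(\cW*C_{\dot s}*\bZ_O)=0$.

The colimit of these objects over $O$ is $\cW*C_{\dot s}*\bZ_T$. It is not killed by $\mathbf R_\cW$. Indeed, the constant sheaf on the connected space $P_s/\Io$ is a nonsplit extension of the constant sheaves on the two strata, which gives a nonzero map $\bZ_T\to C_{\dot s}*\bZ_T$.
\end{proof}

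\begin{thebibliography}{FLTZ}
\bibitem[Abe]{Abe} N. Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. 157 (2021).
\bibitem[AB]{AB} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).
\bibitem[BH]{BH} Q. Bai and Y. Hu, \emph{Toric mirror symmetry for homotopy theorists}, arXiv:2501.06649.
\bibitem[BBM]{BBM} A. Beilinson, R. Bezrukavnikov and I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004).
\bibitem[B]{B} R. Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves}, Invent. Math. 166 (2006).
\bibitem[BR]{BR} R. Bezrukavnikov and S. Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281.
\bibitem[BK]{BK} A. Bondal and M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR Izv. 35 (1990).
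\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch. IV--VI, Hermann, 1968.
\bibitem[CD]{CD} H. Chen and G. Dhillon, \emph{A Langlands dual realization of coherent sheaves on the nilpotent cone}, arXiv:2310.10539.
\bibitem[CHS]{CHS} J.-L. Colliot-Th\'el\`ene, D. Harari and A. Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. 23 (2005).
\bibitem[DT1]{DT1} G. Dhillon and J. Taylor, \emph{The universal monodromic Arkhipov--Bezrukavnikov equivalence}, arXiv:2501.14156, version with integral coefficients.
\bibitem[DT2]{DT2} G. Dhillon and J. Taylor, \emph{Tame local Betti geometric Langlands}, arXiv:2501.14157.
\bibitem[D]{D} C. Dodd, \emph{Equivariant coherent sheaves, Soergel bimodules, and categorification of affine Hecke algebras}, arXiv:1108.4028.
\bibitem[EG]{EG} E. Ellers and N. Gordeev, \emph{Intersection of conjugacy classes with Bruhat cells in Chevalley groups}, Pacific J. Math. 214 (2004).
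\bibitem[FLTZ]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. 186 (2011).
\bibitem[G]{G} D. Gaitsgory, \emph{The local and global versions of the Whittaker category}, Pure Appl. Math. Q. 16 (2020).
\bibitem[HNY]{HNY} J. Heinloth, B. C. Ng\^o and Z. Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. 177 (2013).
\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[Ku]{Ku} T. Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020).
\bibitem[LNY]{LNY} P. Li, D. Nadler and Z. Yun, \emph{Functions on the commuting stack via Langlands duality}, Ann. of Math. 200 (2024).
\bibitem[MR]{MR} C. Mautner and S. Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018).
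\bibitem[PS]{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.
\bibitem[Sa]{Sa} C. Sandvik, \emph{A Betti geometric Casselman--Shalika equivalence}, arXiv:2604.01423.
\bibitem[So]{So} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).
\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
\bibitem[Tam]{Tam} D. Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.
\bibitem[Tay]{Tay} J. Taylor, \emph{Universal monodromic tilting sheaves}, arXiv:2305.03033.
\end{thebibliography}
\end{document}
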